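\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\Cov}{\mathrm{Cov}}
\newcommand{\TV}{\mathrm{TV}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Fr}{\|\xi\|_{\mathrm F}}
\newcommand{\oeta}{\overline{\eta}}
\newcommand{\tb}{\widetilde{b}}
\newcommand{\tod}{\stackrel{d}{\to}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diag}{diag}

\theoremstyle{plain}
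\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}

\title[Sharp conditions for universal fluctuations]{Sharp conditions for universal fluctuations of non-exchangeable interacting diffusions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine when $n$ diffusions coupled through a matrix $\xi$ have the Gaussian fluctuations of the exchangeable mean field model. The drifts are bounded and measurable, and the initial law is arbitrary. The matrix is nonnegative, has bounded row sums, and satisfies a Lindeberg-type condition that is weaker than boundedness of the column sums. The fluctuation field centered at its mean is then tight, with Gaussian limit points. It has the mean field limit for all drifts if and only if the row and column sums tend to one in mean square and $\sum_{i,j}\xi_{ij}^2=o(n)$. On regular graphs, this only asks that the degree diverge. For stochastic matrices with bounded column sums, centering at the McKean--Vlasov law replaces $o(n)$ by $o(\sqrt n)$. At and beyond this threshold a deterministic correction appears, which we express through traces of $\xi$.
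\end{abstract}
\maketitle

\section{Introduction}

Let $n$ particles in $\R^d$ move according to
\begin{align}\label{eq:X}
\dd X^i_t=\Big(b_0(t,X^i_t)+\sum_{j=1}^n\xi_{ij}b(t,X^i_t,X^j_t)\Big)\dd t+\sigma\,\dd B^i_t,\qquad t\in[0,T].
\end{align}
The initial positions are i.i.d.\ with law $\mu_0$, the $B^i$ are independent Brownian motions, and $\sigma>0$. The weight $\xi_{ij}\ge0$, which depends on $n$, says how strongly particle $i$ feels particle $j$. We are interested in the empirical measure $\mu^n_t=\frac1n\sum_i\delta_{X^i_t}$.

\subsection{The exchangeable mean field case}
On the complete graph, $\xi_{ij}=\one_{\{i\ne j\}}/(n-1)$, the empirical measure approaches the law $\mu_t$ of the McKean--Vlasov process
\begin{align}\label{eq:MKV}
\dd Y_t=\big(b_0(t,Y_t)+\langle\mu_t,b(t,Y_t,\cdot)\rangle\big)\dd t+\sigma\,\dd B_t,\qquad Y_0\sim\mu_0 .
\end{align}
The rescaled error $\eta^n_t:=\sqrt n(\mu^n_t-\mu_t)$ has a Gaussian limit $\eta$. In terms of a space-time white noise $\dot W$, it formally satisfies
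\begin{align}\label{eq:SPDE}
\begin{split}
\partial_t\eta_t={}&\tfrac{\sigma^2}2\Delta\eta_t-\nabla\cdot\big(\eta_t\,[b_0(t,x)+\langle\mu_t,b(t,x,\cdot)\rangle]\big)\\
&-\nabla\cdot\big(\mu_t\langle\eta_t,b(t,x,\cdot)\rangle\big)-\sigma\nabla\cdot\big(\sqrt{\mu_t}\,\dot W\big).
\end{split}
\end{align}

\subsection{The non-exchangeable setting}
Shkolnikov and Yeung \cite[Theorem 2.4]{SY} showed that this limit is \emph{universal}: it persists for a class of stochastic matrices whose column sums are bounded and close to one. Their denseness condition amounts, in their examples, to $\max_{i,j}\xi_{ij}=o(n^{-1/2})$, that is, to $m_n\gg\sqrt n$ on $m_n$-regular graphs. They assume that $b_0$ and $b$ have at least $\lfloor d/2\rfloor+4$ bounded derivatives and that $\mu_0$ satisfies a quadratic transport inequality.

The Law of Large Numbers, however, needs only $m_n\to\infty$. To understand the remaining range we separate the random and deterministic parts of $\eta^n$:
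\begin{align}\label{eq:split}
\eta^n_t=\oeta^n_t+\sqrt n(\E\mu^n_t-\mu_t),\qquad \oeta^n_t:=\sqrt n(\mu^n_t-\E\mu^n_t).
\end{align}
We call $\E\mu^n_t-\mu_t$ the \emph{bias}. The threshold $\sqrt n$ turns out to concern the bias alone.

\subsection{Summary of main results}
We allow bounded measurable $b_0,b$ and any $\mu_0$, and we obtain convergence in $C([0,T];\cH^{-\alpha})$ for the optimal range $\alpha>d/2$. We assume that $\xi$ has bounded row sums and no \emph{hubs}, meaning that no small set of particles has too much direct or indirect influence. Put $\Fr^2=\sum_{i,j}\xi_{ij}^2$.

Theorem \ref{thm:main} concerns $\oeta^n$. With no denseness assumption, this field is tight and its limit points are Gaussian. It converges to $\eta$ for all coefficients if and only if the row and column sums tend to one in mean square and $\Fr^2=o(n)$. When only the condition on the columns fails, we compute the limiting covariance.

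Theorem \ref{thm:bias} concerns the bias. For stochastic matrices with bounded column sums, $\eta^n$ converges to $\eta$ for all coefficients if and only if the column sums tend to one in mean square and $\Fr^2=o(\sqrt n)$. The leading term of the bias is a series in the traces $\frac1n\tr((\xi^\top)^k\xi^l)$.

On $m_n$-regular graphs, universality around the mean is thus equivalent to $m_n\to\infty$, and universality around $\mu$ to $m_n/\sqrt n\to\infty$. For Erd\H{o}s--R\'enyi graphs we obtain universality around the mean whenever $np_n\to\infty$. We also confirm that the condition $np_n^2\to\infty$ is sharp for $\eta^n$, as expected in \cite[Section 1.5.2]{SY}, and we identify the limit in the critical case.

The hypothesis on hubs cannot simply be deleted (Example \ref{ex:hub}). We do not give an exact criterion for matrices that violate it.

\subsection{Overview of proof strategy}
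We test each particle against its own solution of a linearized backward equation. This writes $n\langle\mu^n_t,f\rangle$ as a sum of independent initial terms, a martingale, and the time integral of a statistic $\sum_{i,j}\xi_{ij}g^i(X^i,X^j)$, whose kernels are centered in both variables. For stochastic matrices with bounded column sums, the mean and the variance of this last term are both $O(\Fr^2)$. The variance has to be compared with $n$ and the mean with $\sqrt n$, which explains the two thresholds.

In \cite{SY}, the variance of a similar statistic is bounded by a Poincar\'e inequality, and we follow that idea. Since the inequality is unavailable under our assumptions, we replace it by one of Efron--Stein type (Proposition \ref{prop:ES}). To measure the influence of particle $j$, we compare the dynamics with the \emph{cavity} dynamics in which all edges at $j$ are removed. The cavity semigroup regularizes in $x_j$ with constants that do not depend on $n$. Removing two particles controls second differences, and this gives Gaussianity. The cavity method comes from spin glass theory \cite{MPV}, coordinatewise oscillation bounds are classical for spin systems \cite[Chapter I]{Lig}, and second differences were used for normal approximation in \cite{Cha}.

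\subsection{Related literature}
\subsubsection{Fluctuations for mean field systems}
Classical Central Limit Theorems include \cite{TH,ST,FM}, and singular kernels are treated in \cite{WZZ,HZZ}. For exchangeable systems, expansions of the bias in powers of $1/n$ are given in \cite{CST,HR}.

\subsubsection{Fluctuations for non-exchangeable systems}
The closest work is \cite{SY}. Its assumptions imply $\Fr^2=o(\sqrt n)$ by \cite[Lemma A.1]{SY}, so its convergence statement is contained in Theorem \ref{thm:bias}(ii). Earlier, \cite{BBW} treated dense random graphs and \cite{CLP} treated Erd\H{o}s--R\'enyi graphs with $np_n^4\to\infty$. The latter paper also allows dependent initial positions, which we do not. Spatially decaying weights are studied in \cite{LS}, see Example \ref{ex:LS}. A threshold at degree $\sqrt n$ for Ising models is found in \cite{DM}.

Wang and Zhao \cite{WZ} recently obtained a non-universal limit for the sequential matrix $\xi_{ij}=\one_{\{j<i\}}/(i-1)$ with smooth convolution kernels, and traced it to the iterated column sums. Theorem \ref{thm:main}(ii) shows that this mechanism is general. On regular graphs, an upper bound of order $1/m_n$ on the bias already follows from the entropy estimates of \cite{LYZ}. For normal approximation of diffusions with Lipschitz coefficients on sparse spatial random graphs, see \cite[Section 5.3]{TY} and the references there.

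\subsection{Organization of the paper}
Section \ref{sec:results} contains the results and examples, and Section \ref{sec:prelim} the basic estimates. We prove tightness in Section \ref{sec:tight}, identify the limit in Section \ref{sec:conv}, analyze the bias in Section \ref{sec:bias}, and prove necessity in Section \ref{sec:nec}. The theorems are deduced in Section \ref{sec:proof}. One standard lemma and the computations for the examples are left to the appendices.

\section{Assumptions and main results}\label{sec:results}

\subsection{Notations}
We write $|\cdot|$ for the Euclidean norm, $\|\cdot\|_\infty$ for the supremum norm, $\|\cdot\|_p$ for the $L^p$ norm of a random variable, and $\one$ for the vector of ones. The Sobolev space $\cH^{-\alpha}$ on $\R^d$ has squared norm $\int(1+|u|^2)^{-\alpha}|\widehat\nu(u)|^2\dd u$. Throughout, $\alpha>d/2$ is a fixed real number. This is exactly the range in which $\cH^{-\alpha}$ contains Dirac masses.

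\subsubsection{Matrices}
Define the row sum defects, the row sizes and the iterated column sums by
\begin{align*}
\epsilon:=\xi\one-\one,\qquad q_i:=\Big(\epsilon_i^2+\sum_j\xi_{ij}^2\Big)^{1/2},\qquad c^{(k)}:=(\xi^\top)^k\one,\qquad c:=c^{(1)}.
\end{align*}
For $\lambda\ge1$, let
\begin{align*}
M_\lambda:=\sum_{k\ge0}\frac{\lambda^k}{\sqrt{k!}}\,\xi^k,\qquad w^\lambda:=M_\lambda^\top\one=\sum_{k\ge0}\frac{\lambda^k}{\sqrt{k!}}\,c^{(k)}.
\end{align*}
The number $w^\lambda_j$ will bound the total influence of particle $j$.

\subsubsection{Operators}
Let
\begin{align*}
\bar b_t(x):=\langle\mu_t,b(t,x,\cdot)\rangle,\quad \tb_t(x,y):=b(t,x,y)-\bar b_t(x),\quad \beta_t:=b_0(t,\cdot)+\bar b_t .
\end{align*}
Let $P_{s,t}$ be the transition operators of the diffusion with drift $\beta$ and noise $\sigma\,\dd B$, so that $\mu_sP_{s,t}=\mu_t$. Set
\begin{align*}
\cK_s\varphi(y):=\int\tb_s(x,y)\cdot\nabla\varphi(x)\,\mu_s(\dd x).
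\end{align*}
Given $t\in[0,T]$ and a bounded Borel function $f$, define for $s\le t$
\begin{align}\label{eq:phi}
\phi^0_s:=P_{s,t}f,\qquad \phi^{k+1}_s:=\int_s^tP_{s,r}\cK_r\phi^k_r\,\dd r .
\end{align}
If $f,f'\in C^1_b$ and $\phi'^{\,l}$ is built from $(t',f')$ in the same way, put
\begin{align*}
\Sigma_{kl}(t,f;t',f'):=\Cov_{\mu_0}(\phi^k_0,\phi'^{\,l}_0)+\sigma^2\int_0^{t\wedge t'}\langle\mu_s,\nabla\phi^k_s\cdot\nabla\phi'^{\,l}_s\rangle\,\dd s .
\end{align*}
By \eqref{eq:phibound} below, these objects are well defined and $|\Sigma_{kl}|\le C^{k+l+1}/\sqrt{k!\,l!}$.

\subsection{Assumptions}
We refer to $(d,T,\sigma,b_0,b,\mu_0)$ as the \emph{data}.

\begin{assumption}\label{ass}
\begin{enumerate}[(i)]
\item The functions $b_0$ and $b$ are bounded and Borel, and $\mu_0$ is a probability measure on $\R^d$.
\item The matrix $\xi$ is nonnegative with zero diagonal, and its row sums are at most a constant $\Lambda\ge1$ independent of $n$. For every $\lambda\ge1$,
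\begin{align}\label{hubs}
\lim_{L\to\infty}\ \sup_n\ \frac1n\sum_{j=1}^n(w_j^\lambda)^2\one_{\{w^\lambda_j>L\}}=0.\tag{no hubs}
\end{align}
\end{enumerate}
\end{assumption}

Under (i), the system \eqref{eq:X} has a unique weak solution by Girsanov's theorem. The same is true of \eqref{eq:MKV}, see \cite{Lac}.

\begin{remark}\label{rem:hubs}
Condition \eqref{hubs} holds if $\frac1n\sum_j(c_j^{(k)})^3\le C^{k}$ for all $k,n\ge1$, because $\frac1n\sum_j(w_j^\lambda)^3$ is then bounded. In particular, it holds if the column sums are bounded.
\end{remark}

Universality will be characterized by the following three conditions, as $n\to\infty$:
\begin{align}
\frac1n\sum_i\Big(\sum_j\xi_{ij}-1\Big)^2&\to0,\tag{rows}\label{rows}\\
\frac1n\sum_j\Big(\sum_i\xi_{ij}-1\Big)^2&\to0,\tag{columns}\label{cols}\\
\frac1n\sum_{i,j}\xi_{ij}^2&\to0.\tag{dense}\label{dense}
\end{align}

\subsection{Main results}
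\begin{definition}\label{def:eta}
For an array $\Gamma=(\Gamma_{kl})_{k,l\ge0}$, we denote by $\eta^\Gamma$ a centered Gaussian element of $C([0,T];\cH^{-\alpha})$ such that, for all Schwartz functions $f,f'$,
\begin{align*}
\E\big[\langle\eta^\Gamma_t,f\rangle\langle\eta^\Gamma_{t'},f'\rangle\big]=\sum_{k,l\ge0}\Gamma_{kl}\,\Sigma_{kl}(t,f;t',f').
\end{align*}
The \emph{mean field limit} $\eta$ is the case $\Gamma\equiv1$.
\end{definition}

Existence is part of Theorem \ref{thm:main}. Up to an additive function of time, $\sum_k\phi^k$ is the mild solution of the backward equation dual to \eqref{eq:SPDE}, so $\eta$ is the solution of \eqref{eq:SPDE} defined by duality. Under the assumptions of \cite{SY} it has the law of the solution constructed there, since both are the limit of $\eta^n$ on the complete graph. From now on, convergence of fields is in $C([0,T];\cH^{-\alpha})$.

\begin{theorem}[Fluctuations around the mean]\label{thm:main}
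Suppose Assumption \ref{ass} holds.
\begin{enumerate}[(i)]
\item The sequence $(\oeta^n)$ is tight, and all its limit points are centered Gaussian.
\item If \eqref{rows} and \eqref{dense} hold and $\frac1nc^{(k)}\cdot c^{(l)}\to\Gamma_{kl}$ for all $k,l\ge0$, then $\oeta^n\tod\eta^\Gamma$.
\item We have $\oeta^n\tod\eta$ for every choice of the data if and only if \eqref{rows}, \eqref{cols} and \eqref{dense} hold.
\end{enumerate}
\end{theorem}

\begin{theorem}[Fluctuations around the McKean--Vlasov law]\label{thm:bias}
Suppose Assumption \ref{ass} holds. Below, $C$ and $\lambda$ depend only on the data and $\Lambda$.
\begin{enumerate}[(i)]
\item For every $n$,
\begin{align*}
\sup_{t\le T}\|\E\mu^n_t-\mu_t\|_\TV\le\frac Cn\Big(\sum_i(w^\lambda_i)^2q_i^2+\sum_{k\ge0}\frac{\lambda^k}{\sqrt{k!}}\,|\epsilon\cdot c^{(k)}|\Big).
\end{align*}
\end{enumerate}
Suppose in addition that the row sums equal one and the column sums are at most $\Lambda$.
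\begin{enumerate}[(i)]\setcounter{enumi}{1}
\item We have $\eta^n\tod\eta$ for every choice of the data if and only if \eqref{cols} holds and $\Fr^2=o(\sqrt n)$.
\item There are signed measures $\nu^{k,l}_t$, indexed by $k\ge0$, $l\ge1$ with $k+l\ge2$ and depending only on the data, such that $\|\nu_t^{k,l}\|_\TV\le C^{k+l}/\sqrt{(k+l)!}$ and
\begin{align*}
\sup_{t\le T}\Big\|\E\mu^n_t-\mu_t-\frac1n\sum_{k,l}\tr\big((\xi^\top)^k\xi^l\big)\nu^{k,l}_t\Big\|_\TV\le C\delta_n\frac{\Fr^2}n,
\end{align*}
where $\delta_n:=\max_j\big\{|c_j-1|+\big(\sum_i(\xi_{ij}^2+\xi_{ji}^2)\big)^{1/2}\big\}$. They are given by \eqref{eq:nu}.
\end{enumerate}
\end{theorem}

\begin{remark}\label{rem:critical}
The ``only if'' statements use just two models, with smooth bounded coefficients and $\mu_0=\delta_0$. The criteria are therefore also exact within the class of data considered in \cite{SY}.

In the setting of Theorem \ref{thm:bias}(iii) the traces are at most $C^{k+l}\Fr^2$, see \eqref{eq:W}. Suppose that $\delta_n\to0$ and $\tr((\xi^\top)^k\xi^l)/\Fr^2\to\tau_{kl}$ for all $k,l$ as above, and put $\nu=\sum\tau_{kl}\nu^{k,l}$. Then \eqref{eq:split} and the two theorems give
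\begin{align*}
\eta^n&\tod\eta+\varkappa\nu&&\text{if }\Fr^2/\sqrt n\to\varkappa\in[0,\infty),\\
n\Fr^{-2}(\mu^n-\mu)&\to\nu\ \text{ in probability}&&\text{if }\Fr^2/\sqrt n\to\infty .
\end{align*}
By Proposition \ref{prop:nec}(ii), there are data for which $\nu$ is always nonzero.
\end{remark}

\subsection{Examples of interaction matrices}
The claims made here are checked in Appendix \ref{app:ex}. Statements on random graphs are quenched and hold in probability: every subsequence has a further subsequence along which they hold for almost every realization of the graphs.

\begin{example}[Graphs]\label{ex:graphs}
\begin{enumerate}[(a)]
\item Let $\xi_{ij}=\one_{\{i\sim j\}}/m_n$ on an $m_n$-regular graph. Then $\oeta^n\tod\eta$ for all data if and only if $m_n\to\infty$, and $\eta^n\tod\eta$ for all data if and only if $m_n/\sqrt n\to\infty$. Theorem \ref{thm:bias}(iii) determines the bias up to $O(m_n^{-3/2})$.
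\item Let $\xi_{ij}=\one_{\{i\sim j\}}/\deg(i)$ on $G(n,p_n)$, with zero rows at isolated vertices, and let $np_n\to\infty$. Then $\oeta^n\tod\eta$. We have $\eta^n\tod\eta$ for all data if and only if $np_n^2\to\infty$. If $\sqrt n\,p_n\to a\in(0,\infty)$, then $\eta^n\tod\eta+a^{-1}(\nu^{1,1}+\nu^{0,2})$.
\item If the adjacency matrix of the directed or undirected graph $G(n,p_n)$ is divided by $np_n$, as in \cite{CLP}, then $\eta^n\tod\eta$ as soon as $np_n^2\to\infty$.
\end{enumerate}
\end{example}

\begin{example}[Spatial weights]\label{ex:LS}
On $\mathbb Z/n\mathbb Z$, let $\xi_{ij}$ be proportional to $\mathrm{dist}(i,j)^{-a}$ for $i\ne j$, with $a\ge0$ and row sums one. Then $\oeta^n\tod\eta$ for all data exactly when $a\le1$, and $\eta^n\tod\eta$ for all data exactly when $a<3/4$. The range covered in \cite[Example 2.7]{SY} is $a<1/2$.

The transition at $a=1/2$ found in \cite{LS}, on which the discussion of sharpness in \cite{SY} rests, belongs to a different normalization. There the row sums miss one by an amount of order $n^{a-1}$. With that normalization, Theorem \ref{thm:main} still gives $\oeta^n\tod\eta$ for all $a<1$.
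\end{example}

\begin{example}[Sequential interaction]\label{ex:seq}
For $\xi_{ij}=\one_{\{j<i\}}/(i-1)$, with first row zero, we have $\eta^n\tod\eta^\Gamma$ with $\Gamma_{kl}=\binom{k+l}k$. These are the coefficients found in \cite{WZ}, whose limit theorem for $\eta^n$ thus extends to bounded measurable drifts.
\end{example}

\begin{example}[A hidden hub]\label{ex:hub}
There are stochastic matrices satisfying \eqref{cols} and $\Fr^2=o(\sqrt n)$, and smooth bounded data, for which neither $\eta^n$ nor $\oeta^n$ is tight.
\end{example}

\section{Additional notations and preliminaries}\label{sec:prelim}

\subsection{Additional notations for proofs}
Assumption \ref{ass} is in force in Sections \ref{sec:prelim}--\ref{sec:proof}. Constants $C$, and those implicit in $\lesssim$, do not depend on $n$, on times or on particle labels. Inequalities between vectors or matrices are entrywise.

\subsubsection{Weights}
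We write $M=M_\lambda$, $w=w^\lambda$ and $\bar q:=Mq$. The constant $\lambda$ does not depend on $n$, and \emph{it may increase from the left to the right side of $\lesssim$}. From $k!\,l!\le(k+l)!\le2^{k+l}k!\,l!$ and the bound on the row sums,
\begin{align}\label{eq:M}
\Id\le M,\quad M\one\lesssim\one,\quad \xi M+M^2+\sum_k\frac{C^k}{\sqrt{k!}}(\Id+\xi)^k\lesssim M .
\end{align}
In particular $w\ge\one$, $M^\top w\lesssim w$ and $q\le\bar q\lesssim\one$. Splitting according to whether $w_j>L$, we deduce from \eqref{hubs} that $|w|^2\lesssim n$, that $\max_jw_j=o(\sqrt n)$, and that for vectors $z=z(n)$,
\begin{align}\label{eq:UI}
0\le z\lesssim w\ \text{ and }\ \one\cdot z=o(n)\quad\Longrightarrow\quad w\cdot z=o(n)\ \text{ and }\ |z|^2=o(n).
\end{align}

\subsubsection{Volterra inequalities}
For $\gamma\ge0$ on $[0,T]$, let $\cI\gamma(s):=\int_s^T(r-s)^{-1/2}\gamma(r)\dd r$. This operator is bounded on $L^2$. For $\omega_t(s):=(t-s)^{-1/2}\one_{\{s<t\}}$ we have $\cI\omega_t=\pi\one_{[0,t)}$. The kernel of $\cI^k$ is $\pi^{k/2}(r-s)^{k/2-1}/\Gamma(k/2)$, with $\Gamma$ here Euler's function. Hence
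\begin{align}\label{eq:Ik}
\cI^k\gamma\le\frac{C^k}{\sqrt{k!}}\,\cI\gamma,\qquad k\ge1.
\end{align}
By iteration, if $a\ge0$ is a bounded vector-valued function, $z\ge0$ a vector and $A\ge0$ a matrix, then
\begin{align}\label{eq:volterra}
a\le\gamma z+A\,\cI a\quad\Longrightarrow\quad a\le(\gamma+\cI\gamma)\sum_{k\ge0}\frac{C^k}{\sqrt{k!}}A^kz .
\end{align}

\subsubsection{Diluted systems}
The drift of \eqref{eq:X} at $x\in(\R^d)^n$ is $v_t(x)=(\beta_t(x_i)+\cE^i_t(x))_{i\le n}$, where
\begin{align*}
\cE^i_t(x):=\epsilon_i\bar b_t(x_i)+\sum_j\xi_{ij}\tb_t(x_i,x_j),\qquad\|\cE^i_t\|_\infty\lesssim1 .
\end{align*}
A \emph{diluted system} is obtained by replacing $\epsilon_i$ with $\theta_{ii}(t)\epsilon_i$ and $\xi_{ij}$ with $\theta_{ij}(t)\xi_{ij}$ in this formula, for step functions $\theta_{ij}:[0,T]\to\{0,1\}$. We write $\cE^{\theta,i}$ for the modified term and $\PP^\theta$ for the law of the system started from $\mu_0^{\otimes n}$. The original law $\PP$ is the case $\theta\equiv1$. For a Borel function $G$ on $(\R^d)^n$, define
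\begin{align*}
[G]_{p,s}:=\sup_\theta\|G(X_s)\|_{L^p(\PP^\theta)}\quad(2\le p<\infty),\qquad[G]_{\infty,s}:=\|G\|_\infty .
\end{align*}
By Girsanov's theorem, $\PP^\theta$ depends continuously in total variation on the jump times. For bounded $G$ the supremum is thus a countable one, and no measurability issue arises.

The \emph{cavity system} of a set $J$ of particles is the case $\theta_{ij}=\one_{\{i,j\notin J\}}$. Let $v^J$ be its drift and $\cP^J_{s,r}$ its transition operators. Each particle in $J$ then moves according to $P_{s,r}$, independently of all the others. A diluted system that switches to the cavity dynamics at time $s$ is again a diluted system. So, by the Markov property,
\begin{align}\label{eq:concat}
\big[(\cP^J_{s,r}|G|^p)^{1/p}\big]_{p,s}\le[G]_{p,r},\qquad s\le r,\quad p<\infty.
\end{align}

\subsection{Preliminaries}
The first lemma is standard. A proof is given in Appendix \ref{app:back}.

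\begin{lemma}[Backward equations]\label{lem:back}
Let $v$ be any bounded Borel vector field on $[0,T]\times\R^N$, and let $P^v_{s,t}$ be the transition operators of the diffusion with drift $v$ and noise $\sigma\,\dd B$. Let $f$ be bounded and Borel, let $g$ be Borel with $\|g_r\|_\infty\le C\omega_t(r)$ for $r<t$, and set $U_s=P^v_{s,t}f+\int_s^tP^v_{s,r}g_r\,\dd r$.
\begin{enumerate}[(i)]
\item We have $U_s\in C^1_b$ for $s<t$. If $\dd Z_r=a_r\dd r+\sigma\,\dd B_r$ on $[s,t]$ with $a$ bounded and progressively measurable, then on $[s,t]$
\begin{align}\label{eq:ito}
\dd U_r(Z_r)=\big[(a_r-v_r(Z_r))\cdot\nabla U_r(Z_r)-g_r(Z_r)\big]\dd r+\sigma\nabla U_r(Z_r)\cdot\dd B_r .
\end{align}
\item With $C$ depending only on $N,T,\sigma$ and $\|v\|_\infty$,
\begin{align}\label{eq:grad}
|\nabla P^v_{s,t}f|\le C(t-s)^{-1/2}(P^v_{s,t}f^2)^{1/2},
\end{align}
and $\|\nabla P^v_{s,t}f\|_\infty\le C\|\nabla f\|_\infty$ if $f\in C^1_b$.
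\end{enumerate}
\end{lemma}

The stochastic integral in \eqref{eq:ito} is bounded, because the other terms are. By (ii) and \eqref{eq:Ik}, the functions \eqref{eq:phi} satisfy, for $s<t$,
\begin{align}\label{eq:phibound}
\|\phi^k_s\|_\infty\le\frac{C^{k+1}}{\sqrt{k!}}\|f\|_\infty,\qquad
\|\nabla\phi^k_s\|_\infty\le\frac{C^{k+1}}{\sqrt{k!}}\min\big\{\|f\|_\infty\omega_t(s),\|\nabla f\|_\infty\big\},
\end{align}
where $\|\nabla f\|_\infty=\infty$ if $f\notin C_b^1$.

\begin{lemma}[Local Law of Large Numbers]\label{lem:LLN}
Fix $i$, $t$ and $p\in[2,\infty)$. For $j\ne i$, let $h_j$ be Borel functions with $|h_j|\le a_j$ and $\int h_j(x,y)\mu_t(\dd y)=0$ for all $x$, and put $a_i=0$. Then
\begin{align}\label{eq:LLN}
\Big[\sum_{j\ne i}h_j(x_i,x_j)\Big]_{p,t}\lesssim|a|+a\cdot\bar q .
\end{align}
Moreover, $[\cE^i_t]_{p,t}\lesssim\bar q_i$ and $\|\mathrm{Law}(X^i_t)-\mu_t\|_\TV\lesssim\bar q_i$.
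\end{lemma}

\begin{proof}
Fix $\theta$. Let $\QQ$ be obtained from $\PP^\theta$ by removing the drift of $X^i$ with Girsanov's theorem. This drift is bounded uniformly in $n$, and hence so is the $L^2(\QQ)$ norm of $\dd\PP^\theta/\dd\QQ$. Under $\QQ$, the path $X^i$ is independent of $(X^j_0,B^j)_{j\ne i}$. Moreover, $(B^j)_{j\neq i}$ remains a Brownian motion when this whole path is added to the initial $\sigma$-field. We may therefore apply \eqref{eq:ito} to $\psi^j_s:=P_{s,t}[h_j(X^i_t,\cdot)]$, conditionally on $X^i$. This gives
\begin{align*}
h_j(X^i_t,X^j_t)=\psi^j_0(X^j_0)+N^j_t+\int_0^t\nabla\psi^j_s(X^j_s)\cdot\cE^{\theta,j}_s(X_s)\,\dd s,
\end{align*}
where the $N^j$ are orthogonal continuous $\QQ$-martingales.

By \eqref{eq:grad}, $|\nabla\psi^j_s|\lesssim a_j\omega_t(s)$, so $\sup_s|N^j_s|\lesssim a_j$. Two applications of the Burkholder--Davis--Gundy inequality yield
\begin{align*}
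\Big\|\sum_jN^j_t\Big\|_{L^{2p}(\QQ)}^2\lesssim\sum_j\|\langle N^j\rangle_t\|_{L^p(\QQ)}\lesssim|a|^2 .
\end{align*}
Given $X^i$, the variables $\psi^j_0(X^j_0)$ are independent, centered and bounded by $a_j$, so their sum obeys the same bound. By Cauchy--Schwarz, both sums have norm $\lesssim|a|$ in $L^p(\PP^\theta)$. With $e_j(s):=\|\cE^{\theta,j}_s(X_s)\|_{L^p(\PP^\theta)}$, we obtain
\begin{align}\label{eq:LLN0}
\Big\|\sum_{j\ne i}h_j(X^i_t,X^j_t)\Big\|_{L^p(\PP^\theta)}\lesssim|a|+\int_0^t\omega_t(s)\,a\cdot e(s)\,\dd s .
\end{align}
The choice $h_j=\theta_{ij}(t)\xi_{ij}\tb_t$ gives $e(t)\lesssim q+\int_0^t\omega_t(s)\xi e(s)\dd s$. By \eqref{eq:volterra} with time reversed, $e\lesssim\bar q$. Inserting this into \eqref{eq:LLN0} proves \eqref{eq:LLN}, and $h_j=\xi_{ij}\tb_t$ gives the bound on $\cE^i$. Finally, for $|f|\le1$, \eqref{eq:ito} gives
\begin{align*}
|\E f(X^i_t)-\langle\mu_t,f\rangle|=\Big|\int_0^t\E\big[\nabla P_{s,t}f(X^i_s)\cdot\cE^i_s(X_s)\big]\dd s\Big|\lesssim\bar q_i .
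\end{align*}
\end{proof}

The next result is our main tool. Let $R$ be a bounded Borel function on $[0,T]\times(\R^d)^n$. With $v$ the drift of \eqref{eq:X}, set
\begin{align*}
F:=\int_0^TR_r(X_r)\,\dd r,\qquad U_s:=\int_s^TP^v_{s,r}R_r\,\dd r .
\end{align*}
Let $D_j:=\E[U_0(X_0)\,|\,X^1_0,\dots,X^j_0]-\E[U_0(X_0)\,|\,X^1_0,\dots,X^{j-1}_0]$. Applying \eqref{eq:ito} to $X$, and then to a cavity system started at time $s$, we get
\begin{align}
F-\E F&=\sum_jD_j+\sigma\sum_j\int_0^T\nabla_jU_s(X_s)\cdot\dd B^j_s,\label{eq:mart}\\
U_s&=\int_s^T\cP^J_{s,r}\big(R_r+(v_r-v^J_r)\cdot\nabla U_r\big)\dd r .\label{eq:cavity}
\end{align}

\begin{proposition}[Efron--Stein type inequality]\label{prop:ES}
Let $p\in[2,\infty]$. Suppose that for each $j$ there is a bounded Borel function $R^j$ such that $R-R^j$ does not depend on $x_j$ and $[R^j_r]_{p,r}\le\gamma(r)\rho_j$. Then
\begin{align}\label{eq:influence}
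[\nabla_jU_s]_{p,s}\lesssim\cI\gamma(s)\,(M^\top\rho)_j .
\end{align}
If $p<\infty$, then $\|F-\E F\|_p\lesssim\|\gamma\|_{L^2}|M^\top\rho|$. If $p=\infty$, then the oscillation of $U_0$ in $x_j$ is $\lesssim\|\gamma\|_{L^2}(M^\top\rho)_j$.
\end{proposition}

\begin{proof}
Take $J=\{j\}$ in \eqref{eq:cavity}, and put
\begin{align*}
G^j_r:=R^j_r+\cE^j_r\cdot\nabla_jU_r+\sum_i\xi_{ij}\tb_r(x_i,x_j)\cdot\nabla_iU_r .
\end{align*}
The operator $\cP^{\{j\}}_{s,r}$ is the tensor product of $P_{s,r}$, acting on $x_j$, with a Markov operator acting on the other variables. This has two consequences. First,
\begin{align}\label{eq:indep}
U_s-\int_s^T\cP^{\{j\}}_{s,r}G^j_r\,\dd r\quad\text{does not depend on }x_j .
\end{align}
Second, \eqref{eq:grad} in dimension $d$ and Jensen's inequality give $|\nabla_j\cP^{\{j\}}_{s,r}G|\lesssim(r-s)^{-1/2}(\cP^{\{j\}}_{s,r}G^2)^{1/2}$.

Let $a_j(s):=[\nabla_jU_s]_{p,s}$, which is bounded in $s$ for each $n$. By \eqref{eq:concat} and Minkowski's inequality,
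\begin{align*}
a_j(s)\lesssim\int_s^T(r-s)^{-1/2}[G^j_r]_{p,r}\,\dd r,\qquad[G^j_r]_{p,r}\lesssim\gamma(r)\rho_j+\big((\Id+\xi^\top)a(r)\big)_j .
\end{align*}
Thus $a\lesssim(\cI\gamma)\rho+(\Id+\xi^\top)\cI a$, and \eqref{eq:influence} follows from \eqref{eq:volterra}, \eqref{eq:Ik} and \eqref{eq:M}. It follows in turn that
\begin{align*}
\int_0^T[G^j_r]_{p,r}\,\dd r\lesssim\|\gamma\|_{L^2}(M^\top\rho)_j .
\end{align*}
Together with \eqref{eq:indep}, this settles the case $p=\infty$. For $p<\infty$, note that $D_j$ is unchanged if a function not depending on $x_j$ is subtracted from $U_0$. So \eqref{eq:indep} and \eqref{eq:concat} give $\|D_j\|_p\le2\int_0^T[G^j_r]_{p,r}\dd r$. By \eqref{eq:mart} and the inequalities of Burkholder--Davis--Gundy and Minkowski,
\begin{align*}
\|F-\E F\|_p^2\lesssim\sum_j\|D_j\|_p^2+\sum_j\int_0^Ta_j(s)^2\dd s\lesssim\|\gamma\|^2_{L^2}|M^\top\rho|^2 .
\end{align*}
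\end{proof}

\section{Tightness}\label{sec:tight}

\begin{proposition}\label{prop:tight}
The sequence $(\oeta^n)$ is tight in $C([0,T];\cH^{-\alpha})$, and
\begin{align}\label{eq:moments}
\sup_{n,t}\E\|\oeta^n_t\|^p_{\cH^{-\alpha}}<\infty\qquad\text{for all }p<\infty .
\end{align}
\end{proposition}

\begin{proof}
\textit{Step 1.} Let $p\in[2,\infty)$. For a bounded Borel vector field $g$ on $[0,T]\times\R^d$, let $\mathcal J(g)$ be $n^{-1/2}\sum_i\int_0^Tg_r(X^i_r)\cdot\dd X^i_r$ minus its mean. We claim that
\begin{align}\label{eq:J}
\|\mathcal J(g)\|_p\lesssim\|\gamma\|_{L^2},\qquad\gamma(r):=\max_i\,[g_r(x_i)]_{p,r}.
\end{align}
For the Brownian part this is the Burkholder--Davis--Gundy inequality. For the drift part, apply Proposition \ref{prop:ES} to $R=\sum_ig(x_i)\cdot(\beta(x_i)+\cE^i)$, with
\begin{align*}
R^j=g(x_j)\cdot(\beta(x_j)+\cE^j)+\sum_i\xi_{ij}\,g(x_i)\cdot\tb(x_i,x_j).
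\end{align*}
We can take $\rho=C(\one+c)$, and then $|M^\top\rho|\lesssim|w|\lesssim\sqrt n$.

\smallskip\noindent\textit{Step 2.} Let $Z^n_t(u):=\langle\oeta^n_t,e^{\ii u\cdot x}\rangle$ and $\kappa_u:=\sigma^2|u|^2/2$. It\^o's formula gives
\begin{align}\label{eq:mode}
Z^n_t(u)=e^{-\kappa_ut}Z^n_0(u)+\mathcal J(g^{t,u}),\qquad g^{t,u}_r(x):=\ii u\,e^{\ii u\cdot x-\kappa_u(t-r)}\one_{\{r<t\}} .
\end{align}
By independence, $\|Z^n_0(u)\|_p\lesssim1$. Direct integration shows that $\int_0^T\|g^{t,u}_r-g^{t',u}_r\|_\infty^2\dd r\lesssim1\wedge(|u|^2|t-t'|)$. Hence, by \eqref{eq:J},
\begin{align}\label{eq:Z}
\|Z^n_t(u)\|_p\lesssim1,\qquad\|Z^n_t(u)-Z^n_{t'}(u)\|_p^2\lesssim1\wedge(|u|^2|t-t'|).
\end{align}
Fix $0<\vartheta<1\wedge(\alpha-d/2)$. By Minkowski's inequality we obtain \eqref{eq:moments} and
\begin{align*}
\E\|\oeta^n_t-\oeta^n_{t'}\|^p_{\cH^{-\alpha}}\lesssim|t-t'|^{p\vartheta/2}.
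\end{align*}
Take $p>2/\vartheta$. By Kolmogorov's criterion, it remains to prove tightness in $\cH^{-\alpha}$ at each fixed time $t$.

\smallskip\noindent\textit{Step 3.} If $|u|,|u'|\le L$, then $|g^{t,u}_r(x)-g^{t,u'}_r(x)|\le C_L\min\{1,|u-u'|(1+|x|)\}$. The same bound holds for the functions $e^{\ii u\cdot x-\kappa_ut}$. In every diluted system, $|X^i_r|\le|X^i_0|+C+\sigma|B^i_r|$. So \eqref{eq:J} and \eqref{eq:mode} show that the maps $u\mapsto Z^n_t(u)\in L^2(\PP)$ are equicontinuous on bounded sets.

By this and \eqref{eq:Z}, $Z^n_t$ can be approximated in $L^2(\PP\otimes(1+|u|^2)^{-\alpha}\dd u)$, uniformly in $n$, by its piecewise constant interpolation on a finite grid of cubes. For a fixed grid, the interpolations take values in a fixed finite-dimensional space and have bounded second moments. This proves tightness of $(\oeta^n_t)_n$.
\end{proof}

\section{Convergence}\label{sec:conv}

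\subsection{Gaussianity}
For $G$ on $(\R^d)^n$, let $\osc_lG$ be the supremum of $|G(x)-G(x')|$ over $x,x'$ that differ only in coordinate $l$. For $j\ne l$, let $\osc_{jl}G$ be the supremum of the absolute mixed second differences of $G$ in the coordinates $j$ and $l$. Note that $\osc_{jl}G\le2\min\{\osc_jG,\osc_lG\}$.

\begin{lemma}\label{lem:second}
Let $R_r(x)=\sum_if_r(x_i)$ with $f$ Borel and $|f|\le1$, and put $\bar S:=M^\top\diag(w)M$. Then, for all $j,l$,
\begin{align*}
\|\nabla_jU_s\|_\infty+|D_j|\lesssim w_j,\qquad\osc_l\nabla_jU_s+\osc_lD_j\lesssim\bar S_{jl},
\end{align*}
where $D_j$ is viewed as a function of the initial positions.
\end{lemma}

\begin{proof}
The first bound is Proposition \ref{prop:ES} with $p=\infty$, $\gamma=1$ and $\rho=\one$. It implies the second for $j=l$.

Let $j\ne l$ and $J=\{j,l\}$. Any bounded $G$ is the sum of a function not depending on $x_j$, a function not depending on $x_l$, and a function bounded by $\osc_{jl}G$. The operator $\cP^J_{s,r}$ preserves each of these three properties. With \eqref{eq:grad}, this gives
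\begin{align}\label{eq:osc}
\osc_l\nabla_j\cP^J_{s,r}G\lesssim(r-s)^{-1/2}\osc_{jl}G,\qquad\osc_{jl}\cP^J_{s,r}G\lesssim\osc_{jl}G .
\end{align}
Define a symmetric matrix $S(s)$ by $S_{jj}:=w_j$ and $S_{jl}:=\osc_l\nabla_jU_s+\osc_j\nabla_lU_s$ for $j\ne l$. We have $(v-v^J)\cdot\nabla U=T_j+T_l$, where
\begin{align*}
T_j:=\cE^j\cdot\nabla_jU+\sum_{i\notin J}\xi_{ij}\tb(x_i,x_j)\cdot\nabla_iU,\qquad\osc_lT_j\lesssim S_{jl}+w_j\xi_{jl}+\sum_i\xi_{ij}S_{il},
\end{align*}
and symmetrically for $T_l$. Since $w_j\xi_{jl}\le(S\xi)_{jl}$ and $\osc_{jl}R=0$,
\begin{align}\label{eq:osc2}
\osc_{jl}\big(R+(v-v^J)\cdot\nabla U\big)\lesssim(S+\xi^\top S+S\xi)_{jl}.
\end{align}
Now \eqref{eq:cavity} and \eqref{eq:osc} yield $S\le\diag(w)+C\,\cI(S+\xi^\top S+S\xi)$. Left and right multiplication commute, so \eqref{eq:volterra} gives
\begin{align*}
S\lesssim\sum_{k_0,k_1,k_2\ge0}\frac{C^{k_0+k_1+k_2}}{\sqrt{k_0!\,k_1!\,k_2!}}\,(\xi^\top)^{k_1}\diag(w)\,\xi^{k_2}\lesssim\bar S .
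\end{align*}
Using \eqref{eq:cavity}, \eqref{eq:osc} and \eqref{eq:osc2} once more, we get $\osc_lD_j\le\osc_{jl}U_0\lesssim\bar S_{jl}$.
\end{proof}

\begin{proposition}\label{prop:gauss}
Every limit point $\zeta$ of $(\oeta^n)$ is centered Gaussian.
\end{proposition}

\begin{proof}
Since $\zeta$ has continuous paths, it suffices to show that $\int_0^T\langle\zeta_r,f_r\rangle\dd r$ is centered Gaussian for every step function $f:[0,T]\to\cH^\alpha$. Such an $f$ is bounded, and we may assume $|f|\le1$. With $R$ as in Lemma \ref{lem:second}, \eqref{eq:mart} reads
\begin{align*}
\int_0^T\langle\oeta^n_r,f_r\rangle\dd r=A_n+N_n,
\end{align*}
where $A_n=n^{-1/2}\sum_jD_j$ and $N_n$ is the rescaled stochastic integral. Their quadratic variations are
\begin{align*}
V_n=\frac1n\sum_jD_j^2,\qquad V_n'=\frac{\sigma^2}n\int_0^T\sum_j|\nabla_jU_s(X_s)|^2\dd s .
\end{align*}
Both are $\lesssim|w|^2/n\lesssim1$. By Lemma \ref{lem:second} and \eqref{eq:M},
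\begin{align*}
\osc_l\sum_jD_j^2+\osc_l\sum_j|\nabla_jU_s|^2\lesssim(\bar Sw)_l\lesssim w_l\max_jw_j .
\end{align*}
Apply the classical Efron--Stein inequality \cite{ES} to $V_n$ and Proposition \ref{prop:ES} to $V_n'$. This gives
\begin{align*}
\Var(V_n)+\Var(V_n')\lesssim n^{-2}|w|^2\max_jw_j^2\to0 .
\end{align*}
Along a further subsequence, $V_n$ and $V_n'$ therefore converge in probability to constants $\varsigma$ and $\varsigma'$. The martingale differences $n^{-1/2}D_j$ tend to zero uniformly, so $A_n\tod\mathcal N(0,\varsigma)$ by the martingale Central Limit Theorem \cite[Theorem 3.2]{HH}. For real $z$, we have $\E[e^{\ii zN_n+z^2V_n'/2}\,|\,X_0]=1$. Hence
\begin{align*}
\E e^{\ii z(A_n+N_n)}=e^{-z^2\varsigma'/2}\,\E e^{\ii zA_n}+o(1)\to e^{-z^2(\varsigma+\varsigma')/2}.
\end{align*}
\end{proof}

\subsection{Covariance}
Call a family of kernels $g_s(x,y)$ \emph{degenerate} if integrating either variable against $\mu_s$ gives zero, for every value of the other. Fix $t$ and a bounded Borel $f$, and define
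\begin{align*}
\Phi^i_s:=\sum_{k\ge0}c^{(k)}_i\phi^k_s,\qquad g^i_s(x,y):=\tb_s(x,y)\cdot\nabla\Phi^i_s(x)-\cK_s\Phi^i_s(y).
\end{align*}
The $g^i$ are degenerate, and by \eqref{eq:phibound},
\begin{align}\label{eq:gbound}
\|\nabla\Phi^i_s\|_\infty+\|g^i_s\|_\infty\lesssim w_i\min\{\|f\|_\infty\omega_t(s),\|\nabla f\|_\infty\}.
\end{align}

\begin{lemma}\label{lem:decomp}
We have $\langle\mu_0,\Phi^i_0\rangle=\langle\mu_t,f\rangle$ and
\begin{align}\label{eq:decomp}
\sum_if(X^i_t)=\sum_i\Phi^i_0(X^i_0)+\sigma\sum_i\int_0^t\nabla\Phi^i_s(X^i_s)\cdot\dd B^i_s+\int_0^tR_s(X_s)\,\dd s,
\end{align}
where
\begin{align}\label{eq:R}
R_s(x):=\sum_i\epsilon_i\,\bar b_s(x_i)\cdot\nabla\Phi^i_s(x_i)+\sum_{i,j}\xi_{ij}\,g^i_s(x_i,x_j).
\end{align}
\end{lemma}

\begin{proof}
Since $c^{(k+1)}_j=\sum_i\xi_{ij}c_i^{(k)}$, the recursion \eqref{eq:phi} gives
\begin{align*}
\Phi^j_s=P_{s,t}f+\int_s^tP_{s,r}\sum_i\xi_{ij}\cK_r\Phi^i_r\,\dd r .
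\end{align*}
The first claim follows from $\langle\mu_r,\cK_r\varphi\rangle=0$. By \eqref{eq:ito}, the drift of $\Phi^j_s(X^j_s)$ is $\cE^j_s(X_s)\cdot\nabla\Phi^j_s(X^j_s)-\sum_i\xi_{ij}\cK_s\Phi^i_s(X^j_s)$. The sum over $j$ of these drifts is $R_s(X_s)$.
\end{proof}

In this section and the next, let
\begin{align}\label{eq:rho}
\rho_j:=w_j\bar q_j+\Big(\sum_i\xi_{ij}^2w_i^2\Big)^{1/2}+\sum_i\xi_{ij}w_i\bar q_i .
\end{align}

\begin{proposition}\label{prop:cov}
If \eqref{rows} and \eqref{dense} hold, then for $f,f'\in C^1_b$,
\begin{align*}
\E\big[\langle\oeta^n_t,f\rangle\langle\oeta^n_{t'},f'\rangle\big]=\sum_{k,l\ge0}\frac{c^{(k)}\cdot c^{(l)}}n\,\Sigma_{kl}(t,f;t',f')+o(1).
\end{align*}
\end{proposition}

\begin{proof}
The hypotheses say that $|q|^2=o(n)$, so $\one\cdot q=o(n)$. Apply \eqref{eq:UI} successively to the vectors $q$, $\bar q$ and $(w_i\bar q_i)_i$, using $\one\cdot\bar q=w\cdot q$. This gives
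\begin{align}\label{eq:small}
\sum_iw_i^2\bar q_i=o(n).
\end{align}
It follows that $\one\cdot\rho\lesssim w\cdot\bar q+(n\sum_iw_i^2q_i^2)^{1/2}=o(n)$. Also $\rho\lesssim w$. By \eqref{eq:M}, the vector $M^\top\rho$ has the same two properties, so $|M^\top\rho|^2=o(n)$ by \eqref{eq:UI}.

The terms of \eqref{eq:R} that involve $x_j$ are
\begin{align*}
R^j_s=\epsilon_j\bar b_s(x_j)\cdot\nabla\Phi^j_s(x_j)+\sum_l\xi_{jl}g^j_s(x_j,x_l)+\sum_i\xi_{ij}g^i_s(x_i,x_j).
\end{align*}
By degeneracy, Lemma \ref{lem:LLN} applies to both sums, and \eqref{eq:gbound} gives $[R^j_s]_{2,s}\lesssim\rho_j$. Extend $R$ by zero to $s\ge t$. Proposition \ref{prop:ES} then shows that the last term of \eqref{eq:decomp} has variance $o(n)$.

The first two terms have variance $O(n)$. So, up to $o(1)$, the covariance in question equals
\begin{align*}
\frac1n\sum_i\Big(\Cov_{\mu_0}(\Phi^i_0,\Phi'^{\,i}_0)+\sigma^2\int_0^{t\wedge t'}\E\big[(\nabla\Phi^i_s\cdot\nabla\Phi'^{\,i}_s)(X^i_s)\big]\dd s\Big).
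\end{align*}
By Lemma \ref{lem:LLN} and \eqref{eq:small}, replacing the law of $X^i_s$ by $\mu_s$ costs $O(\frac1n\sum_iw_i^2\bar q_i)=o(1)$. Expanding $\Phi^i$ and $\Phi'^{\,i}$ gives the result.
\end{proof}

\section{Bias}\label{sec:bias}

Fix $t$ and a Borel function $f$ with $|f|\le1$. We write $\cE^i_s$ for $\cE^i_s(X_s)$. For a degenerate family with $\|g_s\|_\infty\le C\omega_t(s)$, let
\begin{align*}
\psi_s=(\cS g)_s:=\int_s^t(P_{s,r}\otimes P_{s,r})g_r\,\dd r .
\end{align*}
Since $\mu_sP_{s,r}=\mu_r$, the family $\psi$ is degenerate. In particular, $\nabla_1\psi_s(x,\cdot)$ and $\nabla_2\psi_s(\cdot,y)$ are centered under $\mu_s$. By \eqref{eq:grad} in dimension $2d$,
\begin{align}\label{eq:psi}
\|\nabla\psi_s\|_\infty\lesssim\int_s^t(r-s)^{-1/2}\|g_r\|_\infty\,\dd r .
\end{align}
For $i\ne j$, apply \eqref{eq:ito} to $(X^i,X^j)$. Since $\psi_t=0$ and $\E\psi_0(X^i_0,X^j_0)=0$, we get
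\begin{align}\label{eq:pair}
\int_0^t\E g_s(X^i_s,X^j_s)\,\dd s=\int_0^t\E\big[\cE^i_s\cdot\nabla_1\psi_s(X^i_s,X^j_s)+\cE^j_s\cdot\nabla_2\psi_s(X^i_s,X^j_s)\big]\dd s .
\end{align}

\begin{proposition}\label{prop:bias}
The estimate in Theorem \ref{thm:bias}(i) holds.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:decomp}, $n\langle\E\mu^n_t-\mu_t,f\rangle=\int_0^t\E R_s(X_s)\dd s$. By Lemma \ref{lem:LLN}, the first sum in \eqref{eq:R} contributes
\begin{align*}
\sum_k(\epsilon\cdot c^{(k)})\int_0^t\langle\mu_s,\bar b_s\cdot\nabla\phi^k_s\rangle\dd s+O\Big(\sum_i|\epsilon_i|w_i\bar q_i\Big).
\end{align*}
The series is controlled by \eqref{eq:phibound}, and the error term is $O(\bar q\cdot\rho)$. With $\psi^i=\cS g^i$ and by \eqref{eq:pair}, the second sum in \eqref{eq:R} contributes
\begin{align}\label{eq:secondsum}
\int_0^t\sum_j\E\Big[\cE^j_s\cdot\Big(\sum_l\xi_{jl}\nabla_1\psi^j_s(X^j_s,X^l_s)+\sum_i\xi_{ij}\nabla_2\psi^i_s(X^i_s,X^j_s)\Big)\Big]\dd s .
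\end{align}
Here $\|\nabla\psi^i_s\|_\infty\lesssim w_i$ by \eqref{eq:gbound} and \eqref{eq:psi}. By Cauchy--Schwarz and Lemma \ref{lem:LLN}, \eqref{eq:secondsum} is also $O(\bar q\cdot\rho)$.

It remains to bound $\bar q\cdot\rho$. Since $M\one\lesssim\one$, we have $\bar q_i^2\lesssim\sum_jM_{ij}q_j^2$. Hence $|\bar q|^2\le\sum_iw_i\bar q_i^2\lesssim\sum_iw_iq_i^2$. Using $\xi\bar q\lesssim\bar q$ for the last term of \eqref{eq:rho}, we conclude that
\begin{align*}
\bar q\cdot\rho\lesssim\sum_iw_i\bar q_i^2+|\bar q|\Big(\sum_iw_i^2q_i^2\Big)^{1/2}\lesssim\sum_iw_i^2q_i^2 .
\end{align*}
\end{proof}

To obtain the leading term we iterate \eqref{eq:pair}. Let $\cK^1_s$ and $\cK^2_s$ denote $\cK_s$ acting on the first and on the second variable of a kernel. Both preserve degeneracy. With $\phi:=\sum_k\phi^k$, define
\begin{align*}
g^{0,1}_s(x,y)&:=\tb_s(x,y)\cdot\nabla\phi_s(x)-\cK_s\phi_s(y),\qquad\psi^{k,l}:=\cS g^{k,l},\\
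g^{k,l}_s&:=\cK^1_s\psi^{k-1,l}_s+\cK^2_s\psi^{k,l-1}_s\qquad(k\ge0,\ l\ge1,\ k+l\ge2),
\end{align*}
where $\psi^{-1,l}=\psi^{k,0}=0$. By \eqref{eq:psi} and \eqref{eq:Ik},
\begin{align}\label{eq:psikl}
\|\nabla\psi^{k,l}_s\|_\infty\le C^{k+l}/\sqrt{(k+l)!},
\end{align}
and the same bound holds for $\|g^{k,l}_s\|_\infty$ when $k+l\ge2$. All these functions are linear in $f$. For $k+l\ge2$, the formula
\begin{align}\label{eq:nu}
\langle\nu^{k,l}_t,f\rangle:=\int_0^t\int g^{k,l}_s(x,x)\,\mu_s(\dd x)\,\dd s,\qquad f\in C_0(\R^d),
\end{align}
therefore defines a signed measure of total variation at most $C^{k+l}/\sqrt{(k+l)!}$.

\begin{proposition}\label{prop:expansion}
The expansion in Theorem \ref{thm:bias}(iii) holds with the measures \eqref{eq:nu}.
\end{proposition}

\begin{proof}
Let $f\in C_0(\R^d)$ with $|f|\le1$. We now have $\epsilon=0$, $w\lesssim\one$, $\|\xi\|_\op\le\sqrt\Lambda$, $|\bar q|\lesssim\Fr$ and $\bar q_i\lesssim\delta_n$. Since $\tr\xi=0$, the matrices $W^{k,l}:=(\xi^\top)^k\xi^l$ with $k\ge0$, $l\ge1$ satisfy
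\begin{align}\label{eq:W}
\|W^{k,l}\|_\op\le C^{k+l},\qquad\|W^{k,l}\|_{\mathrm F}\le C^{k+l}\Fr,\qquad0\le\tr W^{k,l}\le C^{k+l}\Fr^2 .
\end{align}
Put
\begin{align*}
\mathcal N_{k,l}:=\int_0^t\sum_{i\ne j}W^{k,l}_{ij}\,\E g^{k,l}_s(X^i_s,X^j_s)\,\dd s,\qquad r_m:=\frac{C^m}{\sqrt{m!}}\,\delta_n\Fr^2 .
\end{align*}

\smallskip\noindent\textit{Step 1.} Since $c^{(k+1)}-c^{(k)}=(\xi^\top)^k(c-\one)$, we have $|c^{(k)}_i-1|\le C^k\delta_n$. Hence $\|g^i_s-g^{0,1}_s\|_\infty\lesssim\delta_n\omega_t(s)$. The estimate of \eqref{eq:secondsum}, applied to the degenerate kernels $(g^i-g^{0,1})/\delta_n$, gives
\begin{align}\label{eq:start}
n\langle\E\mu^n_t-\mu_t,f\rangle=\mathcal N_{0,1}+O(r_1).
\end{align}

\smallskip\noindent\textit{Step 2.} Fix $k,l,s$, and write $W=W^{k,l}$ and $\psi=\psi^{k,l}_s$. Apply \eqref{eq:pair} to $\mathcal N_{k,l}$. The terms with $\nabla_1$ give the integrand $\sum_i\E[A_i(X^i_s)\cdot A_i'(X^i_s)]$, where
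\begin{align*}
A_i(x):=\sum_{j\ne i}W_{ij}\nabla_1\psi(x,X^j_s),\qquad A'_i(x):=\sum_m\xi_{im}\tb_s(x,X^m_s).
\end{align*}
We show that $X^i_s$ can be integrated out. Let
\begin{align*}
\Theta_i:=A_i(X^i_s)\cdot A'_i(X^i_s)-\langle\mu_s,A_i\cdot A'_i\rangle .
\end{align*}
Under the law $\PP^{\{i\}}$ of the cavity system, $X^i_s$ has law $\mu_s$ and is independent of the other particles. So $\Theta_i$ has mean zero under this law. By Lemma \ref{lem:LLN} with $p=4$, its $L^2$ norm under both $\PP$ and $\PP^{\{i\}}$ is
\begin{align*}
\lesssim\|\nabla\psi\|_\infty\big(|W_{i\cdot}|+(W\bar q)_i\big)\bar q_i .
\end{align*}
By Girsanov's theorem and Lemma \ref{lem:LLN}, the relative entropy satisfies
\begin{align*}
H(\PP\,|\,\PP^{\{i\}})\lesssim\int_0^T\E|\cE^i_r|^2\dd r+\sum_m\xi_{mi}^2\lesssim\delta_n^2 .
\end{align*}
We use the weighted Pinsker inequality \cite[Lemma G.1]{SY}, which states that
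\begin{align*}
\Big(\int|\Theta|\,\dd|P-Q|\Big)^2\le2H(P\,|\,Q)\int\Theta^2\,\dd(P+Q).
\end{align*}
Together with \eqref{eq:psikl} and \eqref{eq:W}, it gives
\begin{align*}
\sum_i|\E\Theta_i|\lesssim\delta_n\|\nabla\psi\|_\infty\big(\|W\|_{\mathrm F}+\|W\|_\op|\bar q|\big)|\bar q|=O(r_{k+l}).
\end{align*}

\smallskip\noindent\textit{Step 3.} By the definition of $\cK_s$,
\begin{align*}
\sum_i\langle\mu_s,A_i\cdot A'_i\rangle=\sum_{m,j}(\xi^\top W)_{mj}\,\cK^1_s\psi(X^m_s,X^j_s)-\sum_iW_{ii}\sum_m\xi_{im}\cK^1_s\psi(X^m_s,X^i_s).
\end{align*}
By Lemma \ref{lem:LLN}, the last term has expectation $O(\|\nabla\psi\|_\infty\sum_iW_{ii}\bar q_i)=O(r_{k+l})$. The terms with $\nabla_2$ in \eqref{eq:pair} are treated in the same way, by integrating out $X^j_s$. They produce $W\xi$ and $\cK^2_s$ in place of $\xi^\top W$ and $\cK^1_s$. Thus
\begin{align*}
\mathcal N_{k,l}=\int_0^t\sum_{i,j}\E\Big[\big(W^{k+1,l}_{ij}\cK^1_s\psi^{k,l}_s+W^{k,l+1}_{ij}\cK^2_s\psi^{k,l}_s\big)(X^i_s,X^j_s)\Big]\dd s+O(r_{k+l}),
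\end{align*}
where the sum now includes $i=j$.

\smallskip\noindent\textit{Step 4.} Sum the last identity over $k+l=m$ and use the recursion for $g^{k,l}$. In the diagonal terms, replace the law of $X^i_s$ by $\mu_s$, from which it differs by $O(\delta_n)$ in total variation. We get
\begin{align*}
\sum_{k+l=m}\mathcal N_{k,l}=\sum_{k+l=m+1}\Big(\mathcal N_{k,l}+\tr(W^{k,l})\langle\nu^{k,l}_t,f\rangle\Big)+O(r_m).
\end{align*}
For fixed $n$, the left side tends to zero as $m\to\infty$. Summing over $m\ge1$ and using \eqref{eq:start} completes the proof.
\end{proof}

\section{Necessity}\label{sec:nec}

Take $T=\sigma=1$, $b_0=0$ and $\mu_0=\delta_0$. In \emph{Model A}, $d=1$ and $b\equiv1$. In \emph{Model B}, $d=2$ and $b(x,y)=((1+\sin x_2)\sin y_2,\,0)$.

\begin{proposition}\label{prop:nec}
\begin{enumerate}[(i)]
\item If $\oeta^n\tod\eta$ in Models A and B, then \eqref{rows}, \eqref{cols} and \eqref{dense} hold.
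\item In Model B, the function $f(x)=e^{-|x|^2/2}$ satisfies $\langle\mu_1-\E\mu^n_1,f\rangle\gtrsim\Fr^2/n$.
\end{enumerate}
\end{proposition}

\begin{proof}
(i) Let $\mathcal V_n(f):=\E|\langle\oeta^n_1,f\rangle|^2$, and let $\mathcal V_n^*(f)$ be the same quantity for the complete graph. The hypothesis, \eqref{eq:moments}, and Proposition \ref{prop:cov} for the complete graph imply that
\begin{align}\label{eq:samevar}
\mathcal V_n(f)-\mathcal V^*_n(f)\to0\qquad\text{for all Schwartz functions }f .
\end{align}

In Model A, the variables $X^i_1=1+\epsilon_i+B^i_1$ are independent. For $f(x)=e^{-(x-1)^2/4+\ii Lx}$, Gaussian integration gives $\E|f(X^i_1)|^2=2^{-1/2}e^{-\epsilon_i^2/4}$ and $|\E f(X^i_1)|\le e^{-L^2/3}$. Letting $n\to\infty$ and then $L\to\infty$ in \eqref{eq:samevar}, we find $\frac1n\sum_ie^{-\epsilon_i^2/4}\to1$. The $\epsilon_i$ are bounded, so \eqref{rows} follows.

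In Model B, write $V^i$ for the second coordinate of $B^i$. Then $\bar b=0$, $\mu_1$ is standard Gaussian, and
\begin{align*}
X^i_1=B^i_1+(\Delta_i,0),\qquad\Delta_i:=\sum_j\xi_{ij}\int_0^1(1+\sin V^i_s)\sin V^j_s\,\dd s,\qquad|\Delta_i|\le2\Lambda .
\end{align*}
We first extend \eqref{eq:samevar} to $f(x)=x_1$. Let $\chi\in C_c^\infty$ equal one on the unit ball, and put $f_L(x)=x_1(1-\chi(x/L))$, so that $|\nabla f_L|\lesssim\one_{\{|x|\ge L\}}$. For $i\ne j$, resampling $B^j$ changes $f_L(X^i_1)$ by at most $C\xi_{ij}\one_{\{|B^i_1|\ge L-2\Lambda\}}$. Also $\|f_L(X^j_1)\|_2\to0$ as $L\to\infty$, uniformly in $n$ and $j$. By the Efron--Stein inequality, $\mathcal V_n(f_L)\le o_L(1)\,\frac1n\sum_j(1+c_j)^2$, and likewise for $\mathcal V_n^*$. The average is bounded by \eqref{hubs}, and the extension follows.

The variables $\int_0^1\sin V^j_s\,\dd s$ and $\int_0^1\sin V^i_s\sin V^j_s\,\dd s$, $i<j$, are centered and mutually orthogonal. Call their variances $a_1,a_2>0$. For $f(x)=x_1$,
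\begin{align*}
\mathcal V_n(f)=1+\frac{a_1}n\sum_jc_j^2+\frac{a_2}n\sum_{i<j}(\xi_{ij}+\xi_{ji})^2,\qquad\mathcal V^*_n(f)\to1+a_1 .
\end{align*}
By \eqref{rows}, $\frac1n\sum_jc_j\to1$. Hence
\begin{align*}
\mathcal V_n(f)-\mathcal V_n^*(f)\ge\frac{a_1}n|c-\one|^2+\frac{a_2}n\Fr^2+o(1),
\end{align*}
which gives \eqref{cols} and \eqref{dense}.

(ii) Integrating out the first coordinate of $B^i_1$, we get
\begin{align*}
\langle\mu_1,f\rangle-\E f(X^i_1)=2^{-1/2}\,\E\big[(1-e^{-\Delta_i^2/4})e^{-(V^i_1)^2/2}\big]\gtrsim\E\big[\Delta_i^2e^{-(V^i_1)^2/2}\big].
\end{align*}
Given $V^i$, the integrals in $\Delta_i$ with $j\ne i$ are i.i.d., centered and nondegenerate. So the right side is a fixed positive multiple of $\sum_j\xi_{ij}^2$. Now average over $i$.
\end{proof}

\section{Proofs of Theorems \ref{thm:main} and \ref{thm:bias}}\label{sec:proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:main}]
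Part (i) is Propositions \ref{prop:tight} and \ref{prop:gauss}.

For (ii), note that $\frac1nc^{(k)}\cdot c^{(l)}\le\sqrt{k!\,l!}\,\lambda^{-k-l}\,\frac1n|w^\lambda|^2$ for every $\lambda$. Taking $\lambda$ large, we can pass to the limit in Proposition \ref{prop:cov} by dominated convergence. By \eqref{eq:moments}, every limit point has the covariance of Definition \ref{def:eta}. By (i), this determines its law.

For (iii), necessity is Proposition \ref{prop:nec}(i). Conversely, assume the three conditions. The matrix $\xi^\top$ has norm at most $\Lambda$ on $\ell^1$, and $c^{(k+1)}-c^{(k)}=(\xi^\top)^k(c-\one)$. So \eqref{cols} gives $\sum_j|c_j^{(k)}-1|=o(n)$ for each $k$. Since $|c^{(k)}_j-1|\le C_kw_j$, \eqref{eq:UI} yields $|c^{(k)}-\one|^2=o(n)$. Thus (ii) applies with $\Gamma\equiv1$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{thm:bias}]
Parts (i) and (iii) are Propositions \ref{prop:bias} and \ref{prop:expansion}. In the setting of (ii), the bound in (i) is $O(\Fr^2/n)$. Since $\|\cdot\|_{\cH^{-\alpha}}\lesssim\|\cdot\|_\TV$, sufficiency follows from \eqref{eq:split} and Theorem \ref{thm:main}(iii).

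Necessity needs only Assumption \ref{ass}. Suppose $\eta^n\tod\eta$ in Models A and B. As $(\oeta^n)$ is tight, the deterministic sequence $\eta^n-\oeta^n$ is relatively compact. Its only possible limit point is zero, because $\eta$ and all limit points of $(\oeta^n)$ are centered. Hence $\oeta^n\tod\eta$ and $\sqrt n(\E\mu^n-\mu)\to0$. Proposition \ref{prop:nec} now gives \eqref{cols} and $\Fr^2=o(\sqrt n)$.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:back}}\label{app:back}
Let $H_\tau$ be the semigroup generated by $\frac{\sigma^2}2\Delta$. Differentiating the Gaussian kernel and using H\"older's inequality,
\begin{align}\label{eq:heat}
|\nabla H_\tau h|\le C\tau^{-1/2}(H_\tau|h|^{3/2})^{2/3}.
\end{align}
Define
\begin{align*}
V^0_s:=\nabla H_{t-s}f+\int_s^t\nabla H_{r-s}g_r\,\dd r,\qquad V^{k+1}_s:=\int_s^t\nabla H_{r-s}(v_r\cdot V^k_r)\,\dd r .
\end{align*}
By \eqref{eq:Ik}, the series $V=\sum_kV^k$ converges and $\|V_s\|_\infty\le C\omega_t(s)$. Put $h:=v\cdot V+g$ and $\widetilde U_s:=H_{t-s}f+\int_s^tH_{r-s}h_r\,\dd r$. For $s<t$ we then have $\widetilde U_s\in C^1_b$ and $\nabla\widetilde U_s=V_s$.

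(i) Suppose first that $a=0$. For bounded Borel $\varphi$, the bounded martingale $u\mapsto H_{r-u}\varphi(Z_u)$ has differential $\nabla H_{r-u}\varphi(Z_u)\cdot\dd Z_u$ on $[s,r]$. This is It\^o's formula for $u<r$, and martingale convergence at $u=r$. Apply this to $f$ and to each $h_r$, and integrate in $r$. The stochastic Fubini theorem applies because $\int_0^t\|h_r\|_\infty\dd r<\infty$, and it gives
\begin{align*}
\dd\widetilde U_u(Z_u)=-h_u(Z_u)\,\dd u+V_u(Z_u)\cdot\dd Z_u .
\end{align*}
By Girsanov's theorem, this identity remains true for every bounded $a$. It is \eqref{eq:ito} for $\widetilde U$. Choosing $a_r=v_r(Z_r)$ and taking expectations shows that $\widetilde U=U$.

(ii) Let $g=0$. Induction with \eqref{eq:heat} gives $|V^k_s|\le C^{k+1}\cI^k\omega_t(s)\,(H_{t-s}|f|^{3/2})^{2/3}$. The Girsanov density of Brownian motion with respect to the diffusion has a bounded fourth moment. So, by H\"older's inequality, $H_{t-s}|f|^{3/2}\le C(P^v_{s,t}f^2)^{3/4}$. Summing over $k$ proves \eqref{eq:grad}. If $f\in C^1_b$, start the induction from $|V^0_s|\le\|\nabla f\|_\infty$ instead. \qed

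\section{Verification of the examples}\label{app:ex}

\subsection{Example \ref{ex:graphs}}
In (a), all row and column sums equal one, $\Fr^2=n/m_n$ and $\delta_n=\sqrt{2/m_n}$.

In (b), write $d_j=\deg(j)$ and $m=np_n$. Sums involving negative powers of $d_j$ run over non-isolated vertices. Binomial moment and Chernoff bounds show that, in probability, the fraction of isolated vertices tends to zero, $\frac1n\sum_j|d_j/m-1|\to0$, and $\frac1n\sum_j(d_j/m)^r\to1$ for $r\in\{-5,-1,5\}$. This gives \eqref{rows} and $\Fr^2=\sum_jd_j^{-1}\sim1/p_n$, hence \eqref{dense}.

For $k\ge1$, reversibility gives $c^{(k)}_j=d_jh_j$ with $h_j=\sum_i(\xi^k)_{ji}d_i^{-1}$. Since $(d_j)$ is an invariant measure, Jensen's inequality gives $\sum_jd_jh_j^6\le\sum_jd_j^{-5}$. Therefore
\begin{align*}
\sum_j(c_j^{(k)})^3\le\Big(\sum_jd_j^5\Big)^{1/2}\Big(\sum_jd_j^{-5}\Big)^{1/2}\sim n,
\end{align*}
and \eqref{hubs} holds by Remark \ref{rem:hubs}. From $c_j-1=\sum_{i\sim j}(d_i^{-1}-m^{-1})+(d_j/m-1)$ we get $\sum_j|c_j-1|\le2\sum_j|d_j/m-1|=o(n)$. So \eqref{cols} holds by \eqref{eq:UI}, and $\oeta^n\tod\eta$.

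The necessity argument in the proof of Theorem \ref{thm:bias} shows that $\eta^n\tod\eta$ for all data forces $1/p_n=o(\sqrt n)$. If $p_n\gtrsim n^{-1/2}$, all degrees are $m(1+o(1))$ with probability tending to one. Then all of Theorem \ref{thm:bias} applies, and $\delta_n\to0$. In the critical case, $\tr(\xi^\top\xi)\sim\tr(\xi^2)\sim1/p_n$. By the matrix Bernstein inequality \cite{Tro}, the adjacency matrix is within $O(\sqrt{m\log n})$ of its mean in operator norm, with probability tending to one. So $\|\xi-\frac1n\one\one^\top\|_\op\to0$. Using this for one factor, we get $\tr((\xi^\top)^k\xi^l)=O(1)+o(\Fr^2)$ for fixed $k+l\ge3$. Now apply Remark \ref{rem:critical}.

In (c), the row and column sums are at most $2$ with probability tending to one. On this event, $|\epsilon\cdot c^{(k)}|\le|\epsilon\cdot\one|+C^k|\epsilon||c-\one|$. The expectations of $|q|^2$, $|c-\one|^2$ and $(\epsilon\cdot\one)^2$ are $O(1/p_n)$. Hence Theorem \ref{thm:main}(iii) applies, and Theorem \ref{thm:bias}(i) bounds the bias by $O(1/(np_n))=o(n^{-1/2})$ in probability.

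\subsection{Example \ref{ex:LS}}
The matrix is symmetric and stochastic, and
\begin{align*}
\frac{\Fr^2}n\asymp\frac{\sum_{m\le n}m^{-2a}}{(\sum_{m\le n}m^{-a})^2}.
\end{align*}
This is $O(n^{-1}\log n)$ for $a\le1/2$. It is of order $n^{2a-2}$ for $1/2<a<1$, of order $(\log n)^{-2}$ for $a=1$, and of order one for $a>1$. For $a<1$, the normalization of \cite{LS} multiplies $\xi$ by a scalar tending to one, once a fixed constant is absorbed into $b$. This preserves the hypotheses of Theorem \ref{thm:main}(iii).

\subsection{Example \ref{ex:seq}}
Here
\begin{align*}
c^{(k)}_j=\sum_{j<i_1<\dots<i_k\le n}\ \prod_{r=1}^k\frac1{i_r-1}\le\frac{c_j^k}{k!},\qquad c_j\le1+\log(n/j).
\end{align*}
Hence $w^\lambda_j\le C_\lambda e^{c_j/8}\lesssim(n/j)^{1/8}$, which gives \eqref{hubs}. Since $q_i^2\le2/i$, conditions \eqref{rows} and \eqref{dense} hold. If $j/n\to x>0$, then $c^{(k)}_j\to\log^k(1/x)/k!$. So $\Gamma_{kl}=\int_0^1\log^{k+l}(1/x)\,\dd x/(k!\,l!)=\binom{k+l}k$. Finally, $\epsilon=(-1,0,\dots,0)$, and Theorem \ref{thm:bias}(i) bounds the bias by $\frac Cn(\sum_iw_i^2/i+w_1)=O(n^{-3/4})$.

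\subsection{Example \ref{ex:hub}}
Let $m=\lfloor n^{1/3}\rfloor$, $h=n^{-2/5}$, $S=\{2,\dots,m+1\}$ and $S'=\{m+2,\dots,n\}$. Each $i\in S$ puts weight one on particle $1$. Each $i\notin S$ spreads weight $h$ evenly over $S$, and weight $1-h$ evenly over $S'\setminus\{i\}$. Then
\begin{align*}
\Fr^2=O(n^{1/3}),\qquad|c-\one|^2=O(m^2+n^2h^2/m+nh^2)=o(n).
\end{align*}
Take $d=3$, $T=\sigma=1$, $b_0=0$, $\mu_0=\delta_0$ and $b(x,y)=(0,\sin y_1,\sin y_2)$. Then $\mu_1$ is standard Gaussian. Write $B^{i,1},B^{i,2},B^{i,3}$ for the coordinates of $B^i$, and put $z_t:=\int_0^t\sin B^{1,1}_r\,\dd r$.

For $i\in S$, the second coordinate of $X^i_t$ is $B^{i,2}_t+z_t$. For $i\in S'$, it is $B^{i,2}_t$ up to an error of $L^2$ norm $O(hm^{-1/2}+n^{-1/2})=o(h)$. Averaging over $S$ and $S'$ in the third coordinate, we obtain, in $L^2$ and uniformly in $i\in S'$,
\begin{align*}
X^i_1=B^i_1+(0,0,hZ)+o(h),\qquad Z:=\int_0^1e^{-t/2}\sin z_t\,\dd t .
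\end{align*}
Since $m/n+n^{-1/2}=o(h)$, it follows that $h^{-1}\langle\mu^n_1-\mu_1,f\rangle\to Z\langle\mu_1,\partial_3f\rangle$ in probability for every Schwartz function $f$. The variable $Z$ is not constant and $h\sqrt n\to\infty$. So no deterministic centering makes $\sqrt n\,\mu^n_1$ tight.

\end{document}
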